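\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of non-uniqueness for 3D MHD]{A short proof of non-uniqueness for the 3D magnetohydrodynamic equations}
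\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Zeng and Zhang proved that the 3D MHD equations, with viscosity and resistivity exponents below $5/4$, have weak solutions close to any given smooth, divergence-free and mean-free fields, with nearly the same magnetic helicity. We give a short, self-contained proof of their theorem in its full range of exponents. In Els\"asser variables there is one stress, free of symmetry and sign constraints, and we remove its nine entries at disjoint times by flows along the coordinate axes. Each flow comes from a scalar function whose square is, explicitly, one plus a time derivative plus a space derivative. This identity gives the temporal corrector, the oscillation estimate and the $L^2$ estimate. No geometric lemma, intersection estimate or decorrelation lemma is needed. The vanishing viscosity and resistivity limit follows from the same iteration.
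\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

Convex integration goes back to Nash \cite{Nash}. It was brought to the Euler equations by De Lellis--Sz\'ekelyhidi \cite{DS}, and to the Navier--Stokes equations by Buckmaster--Vicol \cite{BV}. This paper concerns its use for the magnetohydrodynamic (MHD) system
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\p_tu+\nu_1(-\Delta)^{\alpha_1}u+\dv(u\otimes u-B\otimes B)+\nabla P=0,\\
&\p_tB+\nu_2(-\Delta)^{\alpha_2}B+\dv(B\otimes u-u\otimes B)=0,\\
&\dv u=\dv B=0,
\end{aligned}\right.
\end{equation}
where $(t,x)\in\T\times\T^3$, $\T=\R/2\pi\Z$ and $\nu_1,\nu_2\ge0$. Smooth solutions of the ideal system, $\nu_1=\nu_2=0$, conserve the magnetic helicity
\[
\cH_{B,B}(t)=\int_{\T^3}A\cdot B\,dx,\qquad A=\curl(-\Delta)^{-1}B .
\]

For the ideal system, Faraco--Lindberg--Sz\'ekelyhidi \cite{FLS} constructed bounded solutions with compact support, and Beekie--Buckmaster--Vicol \cite{BBV} constructed finite-energy solutions with non-constant magnetic helicity. For H\"older continuous solutions, see Enciso--Pe\~nafiel-Tom\'as--Peralta-Salas \cite{EPP} and Giardi--Sz\'ekelyhidi \cite{GS}.

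The dissipative system was treated by Li--Zeng--Zhang \cite{LZZ} for all $\alpha_1,\alpha_2<5/4$. The same authors later went beyond this exponent \cite{LZZ2}. For $\alpha_1=\alpha_2=1$, Nie--Ye \cite{NY} proved non-uniqueness in $L^\gamma_tL^\infty_x$, $\gamma<2$, and Miao--Ye \cite{MY} proved it in $C_tL^2_x$. These later schemes aim at further properties of the solutions. They keep the pair of a symmetric and a skew-symmetric stress used in \cite{BBV,LZZ}, and they add a gluing stage. A different mechanism for non-uniqueness, based on an inverse cascade, is developed by Dai \cite{Dai}.

Our purpose is to prove the results of \cite{LZZ} by a much shorter argument. The theorems are theirs, and the contribution here is the proof.

\medskip
\noindent{\bf Notations.}
We write $(v\otimes w)_{ij}=v_iw_j$ and $(\dv M)_i=\sum_j\p_jM_{ij}$. The standard basis of $\R^3$ is $e_1,e_2,e_3$. The operator $\Delta^{-1}$ annihilates constants, and $\PP=\mathrm{Id}-\nabla\Delta^{-1}\dv$. Mean-free refers to the spatial mean. Norms with subscript $t,x$ are taken on $\T^4=\T\times\T^3$. We write $\supp_t$ for the temporal support and $\cN_\ve(E)$ for the closed $\ve$-neighbourhood of $E\subset\T$. The function $\varphi_\ell\geq0$ is a standard mollifier on $\T^4$, supported in the ball of radius $\ell$.

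For $1<p<\infty$, $W^{s,p}_x$ is the Bessel potential space. Besides Sobolev embedding and interpolation between the spaces $H^s_{t,x}$, we use only two classical facts, both for $1<p<\infty$ (see, e.g., \cite[Chapter 3]{ST}).
\begin{enumerate}
\item[(F1)] (Mikhlin) A Fourier multiplier on $\T^3$ whose symbol is smooth and homogeneous of degree $d$ on $\R^3\setminus\{0\}$, and zero at the origin, is bounded from $W^{s,p}_x$ to $L^p_x$ if $s\ge d$.
\item[(F2)] $W^{2,p}_x$ is the usual Sobolev space, and $\|f\|_{W^{s,p}_x}\lesssim\|f\|_{L^p_x}^{1-s/2}\|f\|_{W^{2,p}_x}^{s/2}$ for $0\le s\le2$.
\end{enumerate}

\subsection{Formulation of main results}

\begin{definition}[Weak solution]
A pair $(u,B)\in L^2_{t,x}$ is a weak solution of \eqref{mhd} if $u(t)$ and $B(t)$ are divergence-free and mean-free for every $t$, and the first two equations hold when tested against smooth divergence-free fields on $\T\times\T^3$.
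\end{definition}

The admissible exponents are
\[
\cA:=\Big\{(s,p,\gamma)\in[0,\tfrac32)\times[1,\infty)\times[1,\infty):\ s<\frac2p+\frac1\gamma-\frac32\Big\}.
\]

\begin{theorem}[{\cite[Theorem 1.2]{LZZ}}]\label{thm-main}
Let $\alpha_1,\alpha_2\in[0,5/4)$ and $(s,p,\gamma)\in\cA$. Let $\tilde u,\tilde B$ be smooth, divergence-free and mean-free on $\T\times\T^3$. There is $\beta'\in(0,1)$ such that for every $\ve_*>0$ one can find $u,B$ with the following properties:
\begin{enumerate}[(i)]
\item $(u,B)$ is a weak solution of \eqref{mhd};
\item $u,B\in H^{\beta'}_{t,x}\cap L^\gamma_tW^{s,p}_x$;
\item $\supp_tu\cup\supp_tB\subset\cN_{\ve_*}(\supp_t\tilde u\cup\supp_t\tilde B)$;
\item $\|u-\tilde u\|_{L^1_tL^2_x}\le\ve_*$ and $\|B-\tilde B\|_{L^1_tL^2_x}\le\ve_*$;
\item $\|\cH_{B,B}-\cH_{\tilde B,\tilde B}\|_{L^1_t}\le\ve_*$.
\end{enumerate}
\end{theorem}

The inequality defining $\cA$ is strict, so we may increase $s$ and $p$ slightly. We therefore assume $p>1$ from now on. For the same reason, the statement does not depend on which of the usual definitions of $W^{s,p}_x$ is adopted.

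The other two results of \cite{LZZ} will follow with little extra work.

\begin{corollary}\label{cor}
Let $\alpha_1,\alpha_2\in[0,5/4)$ and $(s,p,\gamma)\in\cA$. For some $\beta'>0$, system \eqref{mhd} has infinitely many weak solutions in $H^{\beta'}_{t,x}\cap L^\gamma_tW^{s,p}_x$ that vanish near $t=0$ and do not conserve the magnetic helicity.
\end{corollary}

\begin{theorem}\label{thm-limit}
Let $\alpha_1,\alpha_2\in[0,5/4)$ and $\tilde\beta>0$, and let $(u,B)\in H^{\tilde\beta}_{t,x}$ be a weak solution of the ideal system. There is $\beta'\in(0,\tilde\beta)$ such that, for any non-negative coefficients $(\nu_{1,n},\nu_{2,n})\to0$, the corresponding systems \eqref{mhd} have weak solutions that converge to $(u,B)$ in $H^{\beta'}_{t,x}$.
\end{theorem}

\subsection{Outline of the proof}

We use the Els\"asser variables $z=(z^+,z^-):=(u+B,u-B)$. For a matrix field $M$, put $M^+:=M$, $M^-:=M^\top$, and define the pairs $\cD M$ and $\cL z$ by
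\[
(\cD M)^\pm:=\PP\dv M^\pm,\qquad
(\cL z)^\pm:=\nu_1(-\Delta)^{\alpha_1}u\pm\nu_2(-\Delta)^{\alpha_2}B .
\]
The relaxation system is
\begin{equation}\label{relax}
\p_tz+\cL z+\cD(z^+\otimes z^-)=\cD R,\qquad z^\pm\text{ divergence-free and mean-free},
\end{equation}
where the stress $R$ is an \emph{arbitrary} $3\times3$ matrix field. Since
\[
z^+\otimes z^-=(u\otimes u-B\otimes B)+(B\otimes u-u\otimes B),
\]
half the sum and half the difference of the two equations in \eqref{relax}, with $R=0$, are the two equations of \eqref{mhd} after projection by $\PP$.

For a pair of vector fields $v=(v^+,v^-)$ set
\[
(\cR v)_{ij}:=\Delta^{-1}(\p_jv_i^++\p_iv_j^-).
\]
This is a multiplier of degree $-1$. Taking the divergence in each index gives
\begin{equation}\label{inv}
\cD\cR v=v\qquad\text{if $v^\pm$ are divergence-free and mean-free}.
\end{equation}

One norm will control the regularity, the deviation, the helicity and the dissipation. Let $s_0:=\max\{0,2\alpha_1-1,2\alpha_2-1\}$. Since $s_0<3/2$, we can fix $p_0>1$ with $s_0<2/p_0-1/2$. Then the four triples
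\begin{equation}\label{triples}
(s,p,\gamma),\qquad(0,2,1),\qquad(0,\tfrac32,2),\qquad(s_0,p_0,1)
\end{equation}
all belong to $\cA$. Let $\eta>0$ be the least value of $\frac2p+\frac1\gamma-\frac32-s$ on these triples, and put
\[
\|f\|_X:=\|f\|_{L^\gamma_tW^{s,p}_x}+\|f\|_{L^1_tL^2_x}+\|f\|_{L^2_tL^{3/2}_x}+\|f\|_{L^1_tW^{s_0,p_0}_x}.
\]

\begin{theorem}[Main iteration]\label{thm-iter}
There are an integer $b\ge2$ and constants $C_*,\lambda_*\geq 2$, depending only on $\alpha_1,\alpha_2$, the triples \eqref{triples} and an upper bound for $\nu_1,\nu_2$, with the following property. Let $\lambda\ge\lambda_*$ be an integer, and let $(z,R)$ be a smooth solution of \eqref{relax} with
\begin{equation}\label{hyp}
\|z\|_{C^1_{t,x}}+\|R\|_{C^1_{t,x}}\le\lambda .
\end{equation}
Then \eqref{relax} has a smooth solution $(\bar z,\bar R)$ such that
\begin{align}
\|\bar z\|_{C^1_{t,x}}+\|\bar R\|_{C^1_{t,x}}&\le\lambda^b,\label{it-C1}\\
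\|\bar R\|_{L^1_{t,x}}+\|\bar z-z\|_X&\le\lambda^{-1},\label{it-small}\\
\|\bar z-z\|_{L^2_{t,x}}&\le C_*\|R\|_{L^1_{t,x}}^{1/2}+\lambda^{-1},\label{it-L2}\\
\supp_t(\bar z,\bar R)&\subset\cN_{1/\lambda}\big(\supp_t(z,R)\big).\label{it-supp}
\end{align}
\end{theorem}

\subsection{Ingredients of proof}

The geometry of the flows is that of \cite{LZZ}: thin travelling filaments, concentrated in two space directions and in time. The simplification has three sources.

\smallskip
(i) {\it One stress, removed entry by entry.}
To remove $R_{ij}\,e_i\otimes e_j$, we add $a^+Fe_i$ to $z^+$ and $a^-Fe_j$ to $z^-$. Here $a^+a^-\approx-R_{ij}$, and $F$ oscillates fastest in a coordinate $x_k$ with $k\notin\{i,j\}$. The two amplitudes are independent, so the sign of $R_{ij}$ is irrelevant. This replaces the two geometric lemmas and the two-stage construction of amplitudes in \cite{BBV,LZZ}. The nine flows act at disjoint times, so there are no intersections to estimate.

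The relaxation of ideal MHD in Els\"asser variables with one matrix appears in Faraco--Lindberg \cite{FL}. Splitting an error along coordinate directions, with its sign put on one of two factors, is the method of Modena--Sz\'ekelyhidi \cite{MS} for the transport equation; see also Modena--Sattig \cite{MSa}. Separation in time is likewise a known device; see, e.g., \cite{BCK}.

\smallskip
(ii) {\it One scalar identity.}
The filaments move with speed proportional to the square of their temporal profile, and they go round the torus exactly once during each pulse. As a result
\[
F^2=1+\p_tS+\p_kK,
\]
where $S$ and $K$ are explicit and small on average, and $S$ is independent of $x$ between pulses. The term $\p_tS$ is cancelled by a single corrector, and $\p_kK$ is handled by the Leibniz rule. This replaces the two kinds of temporal correctors, the $L^p$ decorrelation lemma and the high--low frequency lemma used in \cite{LZZ}.

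Temporal correctors and travelling jets come from \cite{BV,BCV}, and temporal concentration from Cheskidov--Luo \cite{CL1,CL2}. The closest relatives of $F$ are the accelerating jets of Cheskidov--Luo \cite{CL3}, which also rest between pulses. Cancelling a stress by the time average of a moving block is central in Bru\`e--Colombo--Kumar \cite{BCK}. What we add is the particular choice leading to the identity above, and its combination with (i).

\smallskip
(iii) {\it Fewer estimates.}
We mollify only the amplitudes, so the iteration has no commutator stress. The helicity is a bounded quadratic form on $L^{3/2}_x$, so it is controlled by the norm $X$ and the vector potential need not be tracked.

\smallskip
Sections \ref{sec-amp} and \ref{sec-flow} construct the amplitudes and the flows. Section \ref{sec-pert} defines the perturbation, and Section \ref{sec-stress} estimates the new stress and proves Theorem \ref{thm-iter}. The main results are deduced in Section \ref{sec-main}.

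\section{Mollification and amplitudes}\label{sec-amp}

In Sections \ref{sec-amp}--\ref{sec-stress}, $\lambda$ and $(z,R)$ are as in Theorem \ref{thm-iter}, and implicit constants are independent of them. Fix an integer $m\ge2/\eta$ and set
\begin{equation}\label{param}
\ell:=\lambda^{-6},\qquad N:=\lambda^{22},\qquad\kappa:=N^{2m},\qquad\sigma:=N\kappa^{1/2}.
\end{equation}
Thus $N,\kappa,\sigma$ are integers, $\kappa^\eta\ge N^4$, and $N^2,\sigma\le\kappa$. Define $r\in(1,2)$ by $\kappa^{2-2/r}=\lambda$. This means $2-2/r=1/(44m)$, so $r$ is independent of $\lambda$.

For $i,j\in\{1,2,3\}$ put
\[
\rho_{ij}^+:=|R_{ij}|^{1/2},\qquad\rho_{ij}^-:=-\sgn(R_{ij})|R_{ij}|^{1/2},\qquad
a_{ij}^\pm:=\rho_{ij}^\pm*\varphi_\ell,\qquad Q_{ij}:=a_{ij}^+a_{ij}^-\,e_i\otimes e_j .
\]
Each $Q_{ij}$ is a matrix field. We usually omit the label $ij$, and $\sum$ denotes the sum over the nine labels.

\begin{lemma}[Estimates of amplitudes]
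For every integer $n\ge0$,
\begin{gather}
\|a^\pm\|_{L^2_{t,x}}^2\le\|R\|_{L^1_{t,x}},\qquad\Big\|R+\sum Q\Big\|_{C^0_{t,x}}\lesssim\lambda^{-2},\label{amp0}\\
\|a^\pm\|_{C^n_{t,x}}+\|(a^\pm)^2\|_{C^n_{t,x}}+\|Q\|_{C^n_{t,x}}\lesssim_n\lambda^{1+6n}.\label{ampn}
\end{gather}
\end{lemma}

\begin{proof}
The first bound is Young's inequality. Since $|\rho^\pm|\le\lambda^{1/2}$, we have $\|a^\pm\|_{C^n_{t,x}}\lesssim_n\lambda^{1/2}\ell^{-n}$, which gives \eqref{ampn}. The functions $|y|^{1/2}$ and $\sgn(y)|y|^{1/2}$ are $\frac12$-H\"older on $\R$, so \eqref{hyp} gives $|a^\pm-\rho^\pm|\lesssim(\lambda\ell)^{1/2}$. As $\rho^+\rho^-=-R_{ij}$, it follows that $|R_{ij}+a^+a^-|\lesssim\lambda\ell^{1/2}=\lambda^{-2}$.
\end{proof}

\section{Intermittent flows}\label{sec-flow}

\subsection{The profile}

Fix $\Phi_*\in C_c^\infty((0,1))$ with $\int(\Phi_*')^2=2\pi$. Let $\Phi$ be the $2\pi$-periodic function equal to $\kappa^{-1/2}\Phi_*(\kappa y)$ on $[0,2\pi]$, and set
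\[
g:=\Phi',\qquad G(y):=\int_0^yg^2,\qquad h(y):=G(y)-y .
\]
Since $\int_0^{2\pi}g^2=2\pi$, the function $h$ is $2\pi$-periodic, with $|h|\le2\pi$ and $h'=g^2-1$. Moreover,
\begin{equation}\label{rest}
g(y)=g'(y)=0\quad\text{and}\quad G(y)\in2\pi\Z\qquad\text{for }y\notin J:=(0,\kappa^{-1})+2\pi\Z .
\end{equation}
By scaling, for $n\ge0$ and $1\le p\le\infty$,
\begin{equation}\label{oneD}
\begin{aligned}
\|g^{(n)}\|_{L^p(\T)}+\kappa\|\Phi^{(n)}\|_{L^p(\T)}&\lesssim_n\kappa^{n+\frac12-\frac1p},\\
\|(g^2)^{(n)}\|_{L^p(\T)}+\|h^{(n)}\|_{L^p(\T)}&\lesssim_n\kappa^{n+1-\frac1p}.
\end{aligned}
\end{equation}

\subsection{Space-time building blocks}

For each label $ij$ choose $k\in\{1,2,3\}\setminus\{i,j\}$, and introduce the phases
\[
\tau:=\sigma t-\frac{3i+j}{\kappa},\qquad y:=x_i+G(\tau),\qquad\xi:=N^2x_k .
\]
They are well defined modulo $2\pi$ on $\T^4$, because $G(\tau+2\pi)=G(\tau)+2\pi$. The nine sets $I_{ij}:=\{t\in\T:\tau\in J\}$ have measure $\kappa^{-1}$. They are pairwise disjoint, because $3i+j$ takes the distinct values $4,\dots,12$ and $13/\kappa<2\pi$. Define
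\begin{equation}\label{blocks}
\begin{aligned}
F&:=g(\tau)g(y)g(\xi),&\qquad\Psi&:=N^{-2}g(\tau)g(y)\Phi(\xi),\\
S_0&:=\sigma^{-1}h(\tau),&S_1&:=\sigma^{-1}\big(h(y)-h(x_i)\big)g^2(\xi),\\
S&:=S_0+S_1,&K&:=N^{-2}g^2(\tau)h(\xi).
\end{aligned}
\end{equation}
These functions depend only on $(t,x_i,x_k)$, and $K$ depends only on $(t,x_k)$.

\begin{lemma}[Algebraic identities]\label{lem-alg}
The functions $F,\Psi,\p_t\Psi,S_1$ vanish for $t\notin I_{ij}$. Moreover, $F=\p_k\Psi$ and
\begin{equation}\label{key}
F^2=1+\p_tS+\p_kK .
\end{equation}
\end{lemma}

\begin{proof}
If $t\notin I_{ij}$, then \eqref{rest} gives $g(\tau)=g'(\tau)=0$ and $y\equiv x_i$ modulo $2\pi$. This proves the first claim. Next, $F=\p_k\Psi$ because $\Phi'=g$. Finally, since $\p_ty=\sigma g^2(\tau)$,
\[
\p_tS_0=g^2(\tau)-1,\qquad\p_kK=g^2(\tau)\big(g^2(\xi)-1\big),\qquad\p_tS_1=g^2(\tau)g^2(\xi)\big(g^2(y)-1\big).
\]
The sum of these three terms telescopes to $F^2-1$.
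\end{proof}

In the rest of this section and in the next, $(s,p,\gamma)$ denotes any triple in $[0,2]\times(1,\infty)\times[1,\infty)$, and
\[
\Theta=\Theta(s,p,\gamma):=N^{2s}\kappa^{s+\frac32-\frac2p-\frac1\gamma}.
\]
The parameters were chosen so that
\begin{equation}\label{Theta}
\Theta(0,2,2)=1,\qquad\Theta\le N^3\kappa^{-\eta}\le N^{-1}\quad\text{for the four triples \eqref{triples}}.
\end{equation}

\begin{lemma}[Estimates of intermittency]\label{lem-int}
If $a$ is smooth and $f$ is one of
\begin{equation}\label{list}
F,\qquad N^2\Psi,\qquad N^2\p_i\Psi,\qquad NS_1,\qquad N\p_iS_1,
\end{equation}
then
\begin{equation}\label{thin}
\|af\|_{L^\gamma_tW^{s,p}_x}\lesssim\|a\|_{C^2_{t,x}}\Theta .
\end{equation}
Furthermore,
\begin{gather}
\|(\Psi,S,K)\|_{L^1_tL^2_x}\lesssim N^{-1},\qquad\|\p_t\Psi\|_{L^1_tL^r_x}\lesssim\lambda N^{-1},\label{prim}\\
\|(F,\Psi,S,K)\|_{C^n_{t,x}}\lesssim_n\kappa^{3n+2}\qquad(n\ge0).\label{crude}
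\end{gather}
\end{lemma}

\begin{proof}
At a fixed time, each $f$ in \eqref{list} is a function of $x_i$ times a function of $x_k$. So Fubini's theorem and \eqref{oneD} give
\[
\|\nabla^nf(t)\|_{L^p_x}\lesssim(N^2\kappa)^n\kappa^{\frac32-\frac2p},\qquad n=0,1,2 .
\]
Indeed, each derivative increases the bound by at most $N^2\kappa$. For the first three functions, $|g(\tau)|\lesssim\kappa^{1/2}$ and the two spatial factors together contribute at most $\kappa^{1-2/p}$. For the last two, $N\sigma^{-1}=\kappa^{-1/2}$ and each spatial factor contributes at most $\kappa^{1-1/p}$; here we use $\p_i(h(y)-h(x_i))=g^2(y)-g^2(x_i)$. The Leibniz rule and (F2) now give
\[
\|af(t)\|_{W^{s,p}_x}\lesssim\|a\|_{C^2_{t,x}}(N^2\kappa)^s\kappa^{\frac32-\frac2p}.
\]
Since $f$ vanishes outside a set of times of measure $\kappa^{-1}$, we obtain \eqref{thin}.

The bounds for $\Psi$ and $S_1$ in $L^1_tL^2_x$ follow from \eqref{thin} and \eqref{Theta}. Those for $S_0$ and $K$ follow from $|h|\le2\pi$ and $\int_\T g^2(\tau)\,dt=2\pi$. Next,
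\[
\p_t\Psi=N^{-1}\kappa^{1/2}\big[g'(\tau)g(y)+g^3(\tau)g'(y)\big]\Phi(\xi).
\]
As $|g'|+|g|^3\lesssim\kappa^{3/2}$, the bracket has norm $O(\kappa^{3-1/r})$ in $L^r(dx_i)$. Hence
\[
\|\p_t\Psi\|_{L^1_tL^r_x}\lesssim|I_{ij}|\cdot N^{-1}\kappa^{\frac12}\cdot\kappa^{3-\frac1r}\cdot\kappa^{-\frac12-\frac1r}=N^{-1}\kappa^{2-\frac2r}=\lambda N^{-1}.
\]
Finally, since $\sigma,N^2\le\kappa$, the derivatives of order $n\ge1$ of the phases are $O(\kappa^{2n})$. The chain rule and \eqref{oneD} with $p=\infty$ give \eqref{crude}.
\end{proof}

\section{Velocity and magnetic perturbations}\label{sec-pert}

For the label $ij$ write $e^+:=e_i$ and $e^-:=e_j$. Since $k\notin\{i,j\}$, we have $e^\pm\cdot e_k=0$ and $Q^\pm e_k=0$. The whole perturbation is the pair
\begin{equation}\label{w}
w:=\curl V-\cD\sum SQ,\qquad\text{where}\quad V^\pm:=\sum a^\pm\Psi\,e^\pm\times e_k .
\end{equation}
Both $w^+$ and $w^-$ are smooth, divergence-free and mean-free. We set $\bar z:=z+w$. The principal part of $w$ is the pair
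\[
W^\pm:=\sum a^\pm Fe^\pm .
\]
Different labels act at disjoint times, so \eqref{key} yields
\begin{equation}\label{WW}
W^+\otimes W^-=\sum F^2Q=\sum(1+\p_tS+\p_kK)\,Q .
\end{equation}

\begin{lemma}[Estimates of perturbations]\label{lem-w}
We have
\[
\|w\|_X+\|w-W\|_{L^2_{t,x}}\lesssim\lambda^{-3},\qquad
\|W\|_{L^2_{t,x}}+\|w\|_{L^2_{t,x}}\lesssim\|R\|_{L^1_{t,x}}^{1/2}+\lambda^{-3}.
\]
\end{lemma}

\begin{proof}
We use $\curl(f\,e^\pm\times e_k)=(\p_kf)e^\pm-(e^\pm\cdot\nabla f)e_k$ and $\p_k\Psi=F$. Because $\Psi$ and $S_1$ depend only on $(t,x_i,x_k)$, while $e^\pm\cdot e_k=0$ and $Q^\pm e_k=0$, we get
\begin{align*}
w^\pm-W^\pm={}&\sum\Big[\Psi\big((\p_ka^\pm)e^\pm-(e^\pm\cdot\nabla a^\pm)e_k\big)-(\p_i\Psi)\,a^\pm(e^\pm\cdot e_i)\,e_k\Big]\\
&-\PP\sum\Big[S_0\dv Q^\pm+S_1\dv Q^\pm+(\p_iS_1)\,Q^\pm e_i\Big].
\end{align*}
In particular, the fast derivative $\p_k$ falls on no building block. By \eqref{ampn}, all coefficients of the building blocks here and in $W$ are $O(\lambda^{19})$ in $C^2_{t,x}$. The function $S_0$ is independent of $x$ and is $O(N^{-1})$, and $\PP$ is bounded on $W^{s,p}_x$ by (F1). Thus \eqref{thin} gives
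\[
\|W\|_{L^\gamma_tW^{s,p}_x}\lesssim\lambda^{19}\Theta,\qquad\|w-W\|_{L^\gamma_tW^{s,p}_x}\lesssim\lambda^{19}N^{-1}(1+\Theta).
\]
The first claim follows from \eqref{Theta} and $\lambda^{19}N^{-1}=\lambda^{-3}$.

For the second, let $a=a^\pm$. We multiply \eqref{key} by $a^2$ and integrate by parts:
\[
\int_{\T^4}a^2F^2=\int_{\T^4}\big(a^2-S\,\p_t(a^2)-K\,\p_k(a^2)\big)\lesssim\|R\|_{L^1_{t,x}}+\lambda^7N^{-1},
\]
by \eqref{amp0}, \eqref{ampn} and \eqref{prim}. This bounds $W$, and hence $w$.
\end{proof}

\section{The new stress}\label{sec-stress}

\subsection{Decomposition of the stress}

By \eqref{relax} and \eqref{w},
\begin{align*}
\p_t\bar z+\cL\bar z+\cD(\bar z^+\otimes\bar z^-)={}&\curl\p_tV+\cL w+\cD(z^+\otimes w^-+w^+\otimes z^-)\\
&+\cD\Big(R+w^+\otimes w^--\sum(Q\,\p_tS+S\,\p_tQ)\Big).
\end{align*}
The terms $Q\,\p_tS$ cancel against those in \eqref{WW}. In view of \eqref{inv}, the pair $(\bar z,\bar R)$ therefore solves \eqref{relax} with $\bar R:=R_{lin}+R_{osc}+R_{cor}+R_{mol}$, where
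\begin{align*}
R_{lin}&:=\cR\curl\p_tV+\cR\cL w+z^+\otimes w^-+w^+\otimes z^-,\\
R_{osc}&:=\sum\big(\cR\cD(Q\,\p_kK)-S\,\p_tQ\big),\\
R_{cor}&:=w^+\otimes w^--W^+\otimes W^-,\\
R_{mol}&:=R+\sum Q .
\end{align*}

\subsection{Estimates of the stress}\label{subsec-est}

We show that each of the four parts is $O(\lambda^{-2})$ in $L^1_{t,x}$. For $R_{mol}$ this is \eqref{amp0}.

\smallskip
\noindent{\bf Linear error.}
The multiplier $\cR\curl$ has degree zero. By (F1), \eqref{ampn} and \eqref{prim},
\[
\|\cR\curl\p_tV\|_{L^1_tL^r_x}\lesssim\lambda^7\sum\big(\|\Psi\|_{L^1_tL^r_x}+\|\p_t\Psi\|_{L^1_tL^r_x}\big)\lesssim\lambda^8N^{-1}.
\]
The operator $\cR\cL$ is a sum of multipliers of degrees $2\alpha_1-1$ and $2\alpha_2-1$, both at most $s_0$. By (F1), \eqref{hyp} and Lemma \ref{lem-w},
\[
\|\cR\cL w\|_{L^1_tL^{p_0}_x}+\|z^+\otimes w^-+w^+\otimes z^-\|_{L^1_{t,x}}\lesssim(1+\lambda)\|w\|_X\lesssim\lambda^{-2}.
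\]

\smallskip
\noindent{\bf Oscillation error.}
Since $K$ depends only on $(t,x_k)$ and $Q^\pm e_k=0$,
\[
\dv(Q^\pm\p_kK)=(\p_kK)\dv Q^\pm=\p_k(K\dv Q^\pm)-K\,\p_k\dv Q^\pm .
\]
The operators $\cR\PP\p_k$ and $\cR\PP$ are bounded on $L^2_x$. Hence, by \eqref{ampn} and \eqref{prim},
\[
\|R_{osc}\|_{L^1_tL^2_x}\lesssim\sum\|Q\|_{C^2_{t,x}}\|(S,K)\|_{L^1_tL^2_x}\lesssim\lambda^{13}N^{-1}.
\]

\smallskip
\noindent{\bf Corrector error.}
By Lemma \ref{lem-w} and the bound $\|R\|_{L^1_{t,x}}\lesssim\lambda$,
\[
\|R_{cor}\|_{L^1_{t,x}}\lesssim\|w-W\|_{L^2_{t,x}}\big(\|w\|_{L^2_{t,x}}+\|W\|_{L^2_{t,x}}\big)\lesssim\lambda^{-5/2}.
\]

\subsection{Proof of main iteration in Theorem \ref{thm-iter}}

For large $\lambda_*$, Lemma \ref{lem-w} and \S\ref{subsec-est} give \eqref{it-small} and \eqref{it-L2}. The amplitudes vanish for $t\notin\cN_\ell(\supp_tR)$, and all the multipliers act in $x$ only. This gives \eqref{it-supp}.

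For \eqref{it-C1}, any polynomial bound suffices. By \eqref{ampn} and \eqref{crude}, the functions $a^\pm,Q,F,\Psi,S,K$ are $O(\kappa^{3n+2})$ in $C^n_{t,x}$ for each $n$. The perturbation $w$, and every term of $\bar R$ other than $R$, $z^+\otimes w^-$ and $w^+\otimes z^-$, is obtained from them by a fixed finite number of sums, products, derivatives and multipliers of degree at most $3$. Each such multiplier maps $C^{n+6}_{t,x}$ boundedly into $C^n_{t,x}$, by Plancherel's theorem and the embedding $H^{n+3}(\T^4)\subset C^n(\T^4)$. So $w$ and these terms are $O(\kappa^{C})$ in $C^1_{t,x}$ for an absolute integer $C\geq1$. By \eqref{hyp}, the three remaining terms are $O(\lambda\kappa^C)$ in $C^1_{t,x}$. Since $\kappa=\lambda^{44m}$, estimate \eqref{it-C1} holds with $b:=44mC+2$ once $\lambda_*$ is large. \qed

\section{Proof of main theorems}\label{sec-main}

\subsection{Proof of Theorem \ref{thm-main}}

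Let $(z_0,R_0)$ be any smooth solution of \eqref{relax}, and let $\lambda_0\ge\lambda_*$ be an integer for which \eqref{hyp} holds. Put $\lambda_q:=\lambda_0^{b^q}$. By \eqref{it-C1}, we can apply Theorem \ref{thm-iter} repeatedly, passing from $(z_q,R_q)$ to $(z_{q+1},R_{q+1})$ with $\lambda=\lambda_q$. For $q\ge1$, estimates \eqref{it-C1}--\eqref{it-L2} give
\[
\|R_q\|_{L^1_{t,x}}\le\lambda_{q-1}^{-1},\qquad\|z_{q+1}-z_q\|_{L^2_{t,x}}\lesssim\lambda_{q-1}^{-1/2},\qquad\|z_{q+1}-z_q\|_{H^1_{t,x}}\lesssim\lambda_{q+1}=\lambda_{q-1}^{b^2}.
\]
Fix $0<\beta'\le1/(8b^2)$. By interpolation,
\[
\|z_{q+1}-z_q\|_{H^{\beta'}_{t,x}}\lesssim\lambda_{q-1}^{-(1-\beta')/2+b^2\beta'}\le\lambda_{q-1}^{-1/4}\qquad(q\geq1).
\]
Together with \eqref{it-small}, this shows that $z_q$ converges in $H^{\beta'}_{t,x}\cap X$ to some $z_\infty$. With $\omega:=\sum_{q\ge0}\lambda_q^{-1/4}$, and using also \eqref{it-supp}, we have
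\begin{equation}\label{limit}
\|z_\infty-z_0\|_X\le\omega,\qquad\|z_\infty-z_1\|_{H^{\beta'}_{t,x}}\lesssim\omega,\qquad\supp_tz_\infty\subset\cN_\omega\big(\supp_t(z_0,R_0)\big).
\end{equation}
Note that $\omega\to0$ as $\lambda_0\to\infty$.

When \eqref{relax} is tested against a divergence-free field, the projection $\PP$ drops out. Since $z_q\to z_\infty$ in $L^2_{t,x}$ and $R_q\to0$ in $L^1_{t,x}$, we may pass to the limit. The limit is divergence-free and mean-free for almost every $t$, and we set it to zero at the remaining times. Hence
\[
u:=\tfrac12(z_\infty^++z_\infty^-),\qquad B:=\tfrac12(z_\infty^+-z_\infty^-)
\]
satisfy (i) and (ii).

Now choose
\[
z_0:=(\tilde u+\tilde B,\tilde u-\tilde B),\qquad R_0:=\cR(\p_tz_0+\cL z_0)+z_0^+\otimes z_0^- .
\]
This pair solves \eqref{relax} by \eqref{inv}, and $\supp_tR_0\subset\supp_tz_0$. For large $\lambda_0$, \eqref{limit} gives (iii) and (iv).

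Finally, $\curl(-\Delta)^{-1}$ is symmetric and maps $L^{3/2}_x$ boundedly into $W^{1,3/2}_x\subset L^3_x$. Therefore
\[
\cH_{B,B}-\cH_{\tilde B,\tilde B}=\int_{\T^3}\curl(-\Delta)^{-1}(B-\tilde B)\cdot(B+\tilde B)\,dx,
\]
and H\"older's inequality gives
\[
\|\cH_{B,B}-\cH_{\tilde B,\tilde B}\|_{L^1_t}\lesssim\|B-\tilde B\|_{L^2_tL^{3/2}_x}\|B+\tilde B\|_{L^2_tL^{3/2}_x}\lesssim\omega\big(\omega+\|\tilde B\|_X\big).
\]
So (v) also holds for large $\lambda_0$. \qed

\subsection{Proof of Corollary \ref{cor}}

Choose $\chi\in C_c^\infty((1,2))$ with $(2\pi)^3\int\chi^2=1$. For each integer $n\ge1$, apply Theorem \ref{thm-main} with $\ve_*=1/2$, $\tilde u=0$ and, as in \cite{LZZ}, $\tilde B=n\chi(t)(\sin x_3,\cos x_3,0)$. Since $\curl\tilde B=\tilde B$, we have $\|\cH_{\tilde B,\tilde B}\|_{L^1_t}=n^2$. The resulting solution vanishes for $|t|<1/2$, and the $L^1_t$ norm of its helicity is within $1/2$ of $n^2$. Thus its helicity is not constant, and different $n$ give different solutions. \qed

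\subsection{Proof of Theorem \ref{thm-limit}}

We may assume $\tilde\beta\le1$ and consider only large $n$. We use Theorem \ref{thm-iter} with $(s,p,\gamma)=(0,2,1)$ and $\nu_1,\nu_2\le1$, so that its constants are independent of $n$. Choose integers $\lambda_0=\lambda_0(n)\to\infty$ so slowly that $\delta:=\lambda_0^{-1/7}$ satisfies $\nu_{1,n},\nu_{2,n}\le\delta^3$. Let $\cL$ have these coefficients, and let $z=(u+B,u-B)$. Following \cite{BV,LZZ}, we start from the mollified solution
\[
z_0:=z*\varphi_\delta,\qquad R_0:=z_0^+\otimes z_0^--(z^+\otimes z^-)*\varphi_\delta+\cR\cL z_0 ,
\]
which solves \eqref{relax}. Implicit constants may now depend on $z$.

By Young's inequality, $z_0$ and the first two terms of $R_0$ are $O(\delta^{-5})$ in $C^1_{t,x}$. Also $\|\cR\cL z_0\|_{C^1_{t,x}}\lesssim\|z_0\|_{H^6_{t,x}}\lesssim\delta^{-6}$. Since $\lambda_0=\delta^{-7}$, condition \eqref{hyp} holds for large $n$, and the construction above gives a weak solution $z_\infty=z_\infty(n)$ satisfying \eqref{limit}.

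For $\zeta\in\R^4$ with $|\zeta|\le\delta$, we have $\|z_0-z(\cdot-\zeta)\|_{L^2_{t,x}}\lesssim\delta^{\tilde\beta}$. Hence $z_0^+\otimes z_0^--(z^+\otimes z^-)(\cdot-\zeta)$ is $O(\delta^{\tilde\beta})$ in $L^1_{t,x}$. Averaging against $\varphi_\delta(\zeta)$, we obtain
\[
\|R_0\|_{L^1_{t,x}}\lesssim\delta^{\tilde\beta}+\delta^3\|z_0\|_{H^2_{t,x}}\lesssim\delta^{\tilde\beta}=\lambda_0^{-\tilde\beta/7}.
\]
By \eqref{it-C1}, \eqref{it-L2} and interpolation,
\[
\|z_1-z_0\|_{H^{\beta'}_{t,x}}\lesssim\lambda_0^{-(1-\beta')\tilde\beta/14+b\beta'}.
\]
Take $0<\beta'<\min\{\tilde\beta,1/(8b^2)\}$ so small that this exponent is negative. Then each of $z_\infty-z_1$, $z_1-z_0$ and $z_0-z$ tends to zero in $H^{\beta'}_{t,x}$ as $n\to\infty$. \qed

\begin{thebibliography}{99}

\bibitem{BBV} R. Beekie, T. Buckmaster, V. Vicol, Weak solutions of ideal MHD which do not conserve magnetic helicity, \emph{Ann. PDE} 6 (2020); arXiv:1907.10436.

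\bibitem{BCK} E. Bru\`e, M. Colombo, A. Kumar, Flexibility of two-dimensional Euler flows with integrable vorticity, arXiv:2408.07934.

\bibitem{BCV} T. Buckmaster, M. Colombo, V. Vicol, Wild solutions of the Navier--Stokes equations whose singular sets in time have Hausdorff dimension strictly less than 1, arXiv:1809.00600.

\bibitem{BV} T. Buckmaster, V. Vicol, Nonuniqueness of weak solutions to the Navier--Stokes equation, \emph{Ann. of Math.} 189 (2019), 101--144.

\bibitem{CL1} A. Cheskidov, X. Luo, Nonuniqueness of weak solutions for the transport equation at critical space regularity, arXiv:2004.09538.

\bibitem{CL2} A. Cheskidov, X. Luo, Sharp nonuniqueness for the Navier--Stokes equations, arXiv:2009.06596.

\bibitem{CL3} A. Cheskidov, X. Luo, $L^2$-critical nonuniqueness for the 2D Navier--Stokes equations, arXiv:2105.12117.

\bibitem{Dai} M. Dai, Instantaneous blowup and non-uniqueness of smooth solutions of MHD, arXiv:2604.08684.

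\bibitem{DS} C. De Lellis, L. Sz\'ekelyhidi Jr., The Euler equations as a differential inclusion, \emph{Ann. of Math.} 170 (2009), 1417--1436.

\bibitem{EPP} A. Enciso, J. Pe\~nafiel-Tom\'as, D. Peralta-Salas, H\"older continuous dissipative solutions of ideal MHD with nonzero helicity, arXiv:2507.23749.

\bibitem{FL} D. Faraco, S. Lindberg, Magnetic helicity and subsolutions in ideal MHD, arXiv:1801.04896.

\bibitem{FLS} D. Faraco, S. Lindberg, L. Sz\'ekelyhidi Jr., Bounded solutions of ideal MHD with compact support in space-time, arXiv:1909.08678.

\bibitem{GS} M. Giardi, L. Sz\'ekelyhidi Jr., Onsager's conjecture for ideal magnetohydrodynamics, arXiv:2609.19506.

\bibitem{LZZ} Y. Li, Z. Zeng, D. Zhang, Non-uniqueness of weak solutions to 3D magnetohydrodynamic equations, \emph{J. Math. Pures Appl.} 165 (2022), 232--285; arXiv:2112.10515.

\bibitem{LZZ2} Y. Li, Z. Zeng, D. Zhang, Sharp non-uniqueness of weak solutions to 3D magnetohydrodynamic equations, arXiv:2208.00624.

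\bibitem{MY} C. Miao, W. Ye, On the weak solutions for the MHD systems with controllable total energy and cross helicity, arXiv:2208.08311.

\bibitem{MSa} S. Modena, G. Sattig, Convex integration solutions to the transport equation with full dimensional concentration, arXiv:1902.08521.

\bibitem{MS} S. Modena, L. Sz\'ekelyhidi Jr., Non-uniqueness for the transport equation with Sobolev vector fields, \emph{Ann. PDE} 4 (2018).

\bibitem{Nash} J. Nash, $C^1$ isometric imbeddings, \emph{Ann. of Math.} 60 (1954), 383--396.

\bibitem{NY} Y. Nie, W. Ye, Sharp and strong non-uniqueness for the magneto-hydrodynamic equations, arXiv:2208.00228.

\bibitem{ST} H.-J. Schmeisser, H. Triebel, \emph{Topics in Fourier Analysis and Function Spaces}, Wiley, 1987.

\end{thebibliography}

\end{document}
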